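# A short proof of Pan's theorem on uniform projections of characters of finite classical groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pan proved that an irreducible character of a finite symplectic or orthogonal group is determined by its Deligne–Lusztig multiplicities, up to conjugation by a similitude and twisting by the sign character. We give one short proof for all these groups. It consists of a parity argument on subsets, a lemma on orbit sums, and Frobenius reciprocity. It uses neither cells nor a Jordan decomposition for $\mathrm{Sp}_{2n}$ or $\mathrm O^\pm_{2n}$.

## 1. Introduction

Let $q$ be an odd prime power. Bold letters denote algebraic groups over $\mathbb F_q$, and the corresponding plain letters denote their groups of rational points. Let $\mathbf G$ be one of
$$\mathrm{SO}_{2n+1},\qquad \mathrm{Sp}_{2n},\qquad \mathrm{SO}^{\pm}_{2n},\qquad \mathrm O^{\pm}_{2n}\qquad(n\ge1),$$
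and let $\mathbf G^\circ$ be its identity component. The *Deligne–Lusztig characters* of $G$ are the virtual characters $\operatorname{Ind}_{G^\circ}^G R_{\mathbf T}^{\mathbf G^\circ}(\theta)$. The *uniform projection* $f^\sharp$ of a class function $f$ is its orthogonal projection onto their span. We use the same notation for every connected reductive group.

Let $\mathrm{sgn}$ be the determinant character of $G$, which is trivial unless $\mathbf G=\mathrm O^\pm_{2n}$. In dimension $2n$, choose a rational element $h$ of the connected similitude group with non-square multiplier. For $\mathrm{SO}_{2n+1}$, put $h=1$. Write $\rho^c(g)=\rho(hgh^{-1})$ and
$$[\rho]=\{\rho,\ \rho^c,\ \rho\cdot\mathrm{sgn},\ \rho^c\cdot\mathrm{sgn}\}.$$
Thus $[\rho]=\{\rho\}$ for $\mathrm{SO}_{2n+1}$, and $[\rho]=\{\rho,\rho^c\}$ for $\mathrm{Sp}_{2n}$ and $\mathrm{SO}^\pm_{2n}$.

**Theorem.** *For $\rho,\rho'\in\operatorname{Irr}(G)$, the following are equivalent:*

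1. $\rho'\in[\rho]$;
2. $\rho^\sharp=\rho'^\sharp$;
3. $\rho^\sharp=\gamma\rho'^\sharp$ *for some scalar* $\gamma$.

### Previous results

The equivalence of (1) and (2) for $\mathrm{SO}_{2n+1}$, $\mathrm{Sp}_{2n}$ and $\mathrm O^\pm_{2n}$ is the main theorem of Pan [P1, §1.1].

For unipotent characters of the connected groups it is due to Digne and Michel [DM1, Proposition 6.3]; see also [GM, Theorem 4.4.23]. Together with [L4], their result gives the case $\mathrm{SO}_{2n+1}$. Lusztig [L5, Proposition 5.1] parametrized the orbits of diagonal automorphisms on the characters of connected groups. Later work on normalizing Jordan decompositions includes [LSZ] and [AM]. I know of no earlier proof of the full theorem simpler than Pan's.

Pan starts from Lusztig's classification [L2, L3, L4] and uses four further ingredients:

- Jordan decompositions for $\mathrm{Sp}_{2n}$ [L5] and for $\mathrm O^\pm_{2n}$ ([AMR], with the argument completed in [ST]);
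- an extension of Lusztig's multiplicity formula to $\mathrm O^\pm_{2n}$;
- the uniformity and separation properties of cells, developed in [P2, §4];
- the action of $\rho\mapsto\rho^c$ on Jordan parameters, obtained by adapting Waldspurger's treatment of quadratic unipotent characters [W].

### What is new

The proof below has the same starting point and needs none of these four ingredients. It does not assume the result of Digne and Michel either. Condition (3) and the groups $\mathrm{SO}^\pm_{2n}$ come at no extra cost.

The saving comes from never parametrizing the characters of $\mathrm{Sp}_{2n}$ or $\mathrm O^\pm_{2n}$. We restrict $\rho$ to $G^\circ$ and induce to the connected similitude group. The result is a multiple of an orbit sum, and the orbit determines $[\rho]$. We then show that these orbit sums are determined by their uniform projections.

Passing to a group with connected centre is Lusztig's method [L5]. Deducing equivariance of a Jordan decomposition from its uniqueness is also a known idea; see [DM1, CS].

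Section 2 states the results we quote, and Section 3 is the whole proof. Section 4 is a supplement on the unicity and ambiguity of Lusztig correspondences.

## 2. Standard facts

We write $\operatorname{Uch}(H)$ for the set of unipotent characters of $H$. For connected $\mathbf H$ and $u\in\operatorname{Uch}(H)$, the projection $u^\sharp$ is nonzero and is determined by the numbers $\langle u,R_{\mathbf T}^{\mathbf H}(1)\rangle$.

### 2.1. The similitude group

Put $\tilde{\mathbf G}=\mathbf G$ for $\mathrm{SO}_{2n+1}$. Otherwise let $\tilde{\mathbf G}$ be the connected similitude group, generated by $\mathbf G^\circ$ and the scalars. In all cases $\tilde{\mathbf G}$ is connected reductive with connected centre.

In even dimension the multiplier identifies $\tilde G/G^\circ$ with $\mathbb F_q^\times$, and the scalars map onto the squares. Hence, in all cases, the $\tilde G$-orbit of $\varphi\in\operatorname{Irr}(G^\circ)$ is $\{\varphi,\varphi^c\}$.

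The group $G$ normalizes $\tilde G$ and acts trivially on $\tilde G/G^\circ$. So
$$A=\operatorname{Irr}(\tilde G/G^\circ)\times G/G^\circ$$
acts on $\operatorname{Irr}(\tilde G)$, the first factor by multiplication and the second by conjugation.

Let $\mathbf G^*$ be the dual of $\mathbf G^\circ$. It is the connected isometry group of a symplectic or quadratic space $U$ over $\mathbb F_q$. Write $I(U)$ for the full finite isometry group. Dual to $\mathbf G^\circ\subseteq\tilde{\mathbf G}$ is a surjection $\pi:\tilde{\mathbf G}^*\to\mathbf G^*$ whose kernel is a central torus $\mathbf Z$.

Let $t\in\tilde G^*$ be semisimple, and let $\mathbf T$ be a rational maximal torus of $\mathbf G^*$ containing $\pi(t)$. Write $R(\mathbf T,t)$ for the Deligne–Lusztig character of $\tilde G$ attached by duality to the $\tilde G^*$-class of $(\pi^{-1}\mathbf T,t)$. We use two formal properties.

**(D1)** The restrictions to $G^\circ$ of the Deligne–Lusztig characters of $\tilde G$ are exactly the Deligne–Lusztig characters of $G^\circ$ [DM2, 13.22].

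**(D2)** For each $a\in A$ there are $z\in Z$, $y\in I(U)$, and a rational automorphism $\tau$ of $\tilde{\mathbf G}^*$ lifting conjugation by $y$, such that
$$a\,R(\mathbf T,t)=R(y\mathbf Ty^{-1},\,z\tau(t))\quad\text{for all }(\mathbf T,t).$$

For a linear character $a$, (D2) holds with $y=1$ and $\tau=1$ [DM2, 13.30]. The nontrivial element of $\mathrm O^\pm_{2n}/\mathrm{SO}^\pm_{2n}$ acts as the graph automorphism, and for it (D2) is the compatibility of duality with automorphisms [T, §§5–7]. In that case $z=1$, $y$ is a reflection, and $\tau$ is conjugation on $\tilde{\mathbf G}^*=\mathrm{GSpin}(U)$ by a vector defining $y$.

Next is Lusztig's Jordan decomposition for groups with connected centre ([L4, 4.23]; see [DM2, 13.20 and 13.23]).

**(J)** Let $\mathcal E(t)$ be the set of irreducible constituents of the $R(\mathbf T,t)$ as $\mathbf T$ varies. These sets, indexed by the semisimple classes of $\tilde G^*$, partition $\operatorname{Irr}(\tilde G)$. Put $\mathbf H=C_{\mathbf G^*}(\pi(t))^\circ$. There are a sign $\varepsilon$ and a bijection $\mathcal E(t)\to\operatorname{Uch}(H)$, $\chi\mapsto u_\chi$, such that
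$$\langle\chi,R(\mathbf T,t)\rangle=\varepsilon\,\langle u_\chi,R_{\mathbf T}^{\mathbf H}(1)\rangle$$
for every rational maximal torus $\mathbf T$ of $\mathbf H$.

Here we have replaced the centralizer of $t$ by its quotient $\mathbf H$ by $\mathbf Z$. This changes neither the unipotent characters nor their multiplicities.

### 2.2. Lusztig's multiplicity formula

Let $\mathbf L$ be a symplectic or special orthogonal group of rank $m$. The following is [L2, Theorem 5.8] and [L3, Theorem 3.15]. It holds for all $q$ by [As] or [L4, 4.23].

The set $\operatorname{Uch}(L)$ is partitioned into *families*. The span of the $R_{\mathbf T}^{\mathbf L}(1)$ has an orthonormal basis of *almost characters*, each lying in the span of one family. In particular, $\sharp$ preserves the span of each family. Let $\mathcal F$ be a family with more than one element.

**(F1)** Each almost character $R$ in the span of $\mathcal F$ satisfies $\langle R,R_{\mathbf T}^{\mathbf L}(1)\rangle=E(w_{\mathbf T})$ for some character $E$ of the Weyl group of type $B_m$. Here $w_{\mathbf T}$ is the signed permutation by which Frobenius acts on the weights of $\mathbf T$.

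Rational isometries preserve the $B_m$-class of $w_{\mathbf T}$, so such an $R$ is invariant under the full isometry group. (The almost characters of degenerate symbols do not occur here, since they belong to one-element families.)

**(F2)** Let $S$ be the set of entries occurring exactly once in the symbols of $\mathcal F$, and put $d=\lfloor|S|/2\rfloor$. A character $u\in\mathcal F$ is determined by the unordered pair $\{M_u,\,S\setminus M_u\}$ into which the rows of its symbol divide $S$. Every $d$-element subset $N\subseteq S$ gives an almost character $R_N$, and
$$\langle u,R_N\rangle=\alpha_u\,\beta_N\,(-1)^{|M_u\cap N|},$$
where $\alpha_u\neq0$ does not depend on $N$ and $\beta_N\ne0$ does not depend on $u$.

The exponent is usually written $|(M_u\triangle M_0)\cap(N\triangle M_0)|$ for a fixed subset $M_0$. Expanding it modulo $2$ gives the form above.

Finally, the unipotent characters of general linear and unitary groups are uniform [LS]. We regard each as a one-element family.

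## 3. Proof of the theorem

**Lemma 1.** *Let $s\in G^*$ be semisimple, let $\mathbf H=C_{\mathbf G^*}(s)^\circ$, and let $C$ be the centralizer of $s$ in $I(U)$. Let $X,X'\subseteq\operatorname{Uch}(H)$ each be contained in a single $C$-orbit. If*
$$\sum_{u\in X}u^\sharp=\gamma\sum_{v\in X'}v^\sharp \tag{$*$}$$
*for a scalar $\gamma$, then $X\subseteq X'$. In particular, $u^\sharp=v^\sharp$ implies $u=v$.*

*Proof.* Let $U_\pm$ be the $\pm1$-eigenspaces of $s$. Then
$$H=H_0\times H_+\times H_-,\qquad C=H_0\times I(U_+)\times I(U_-),$$
where $H_0$ is a product of general linear and unitary groups, and $H_\pm$ is the symplectic or special orthogonal group of $U_\pm$. Define a family of $H$ to be a product of families of the factors. Uniform projection is computed factor by factor, so it preserves the span of each family.

We claim that two members $u,v$ of the same family are equal if either

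- (a) $u^\sharp$ and $v^\sharp$ are proportional, or
- (b) $u$ and $v$ are $C$-conjugate.

Both conditions pass to the tensor factors, so it suffices to treat a family of $H_\pm$ with more than one element. In case (b), (F1) shows that $u^\sharp$ is invariant under $I(U_\pm)$. Hence $v^\sharp=u^\sharp$, and we are in case (a).

In case (a), put $D=M_u\triangle M_v$. By (F2), the parity of $|D\cap N|$ is the same for all $d$-element subsets $N$ of $S$. Suppose there are $i\in D$ and $j\in S\setminus D$. Then $1\le d<|S|$, so some such $N$ contains $i$ but not $j$. Replacing $i$ by $j$ changes the parity, a contradiction. So $D=\varnothing$ or $D=S$, which means $u=v$. This proves the claim.

Now take $u\in X$ and project $(*)$ onto the span of the family of $u$. By (b), each of $X$ and $X'$ meets this family at most once. The left side therefore becomes $u^\sharp\neq0$, and the right side must become $\gamma v^\sharp$ for some $v\in X'$ in the same family. By (a), $u=v$. ∎

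The orbit hypothesis cannot be dropped. The four-element family of $\mathrm{Sp}_4(q)$ splits into two pairs whose sums have the same uniform projection.

**Lemma 2.** *Let $\Omega,\Omega'$ be $A$-orbits in $\operatorname{Irr}(\tilde G)$. If $\sum_{\chi\in\Omega}\chi^\sharp=\gamma\sum_{\chi\in\Omega'}\chi^\sharp$ for a scalar $\gamma$, then $\Omega=\Omega'$.*

*Proof.* Choose $t$ such that $\mathcal E(t)$ meets $\Omega$. Put $s=\pi(t)$, and let $\mathbf H$ and $C$ be as in Lemma 1.

Suppose that $\chi$ and $a\chi$ both lie in $\mathcal E(t)$, where $a\in A$. We show that $u_\chi$ and $u_{a\chi}$ are $C$-conjugate. By (D2), $a\chi\in\mathcal E(z\tau(t))$, so $g\,z\tau(t)\,g^{-1}=t$ for some $g\in\tilde G^*$. Applying $\pi$ shows that $x=\pi(g)y$ lies in $C$. Conjugating by $g$ in (D2) gives $aR(\mathbf T,t)=R({}^x\mathbf T,t)$. By (J), for every rational maximal torus $\mathbf T$ of $\mathbf H$,
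$$\langle u_{a\chi},R^{\mathbf H}_{{}^x\mathbf T}(1)\rangle
=\varepsilon\langle a\chi,aR(\mathbf T,t)\rangle
=\langle u_\chi,R^{\mathbf H}_{\mathbf T}(1)\rangle
=\langle{}^xu_\chi,R^{\mathbf H}_{{}^x\mathbf T}(1)\rangle .$$
The last assertion of Lemma 1 gives $u_{a\chi}={}^xu_\chi$.

Consequently each of the sets
$$X=\{u_\chi:\chi\in\Omega\cap\mathcal E(t)\},\qquad X'=\{u_\chi:\chi\in\Omega'\cap\mathcal E(t)\}$$
is contained in a single $C$-orbit. Pairing the hypothesis with all the $R(\mathbf T,t)$ and using (J) gives $(*)$. By Lemma 1, $\varnothing\ne X\subseteq X'$. So the orbits $\Omega$ and $\Omega'$ meet, and are therefore equal. ∎

**Proof of the Theorem.** All restrictions below are to $G^\circ$. By (D1), the Deligne–Lusztig characters of $G$ are the functions $\operatorname{Ind}_{G^\circ}^G\operatorname{Res}R$, with $R$ a Deligne–Lusztig character of $\tilde G$. They are invariant under $h\in\tilde G$ and vanish outside $G^\circ$. Hence (1) implies (2). Clearly (2) implies (3).

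For $\rho\in\operatorname{Irr}(G)$, put
$$\hat\rho=\operatorname{Ind}_{G^\circ}^{\tilde G}\operatorname{Res}\rho .$$
This character is $A$-invariant. Any two of its irreducible constituents $\chi,\chi'$ lie over constituents of $\operatorname{Res}\rho$, and the latter are $G$-conjugate. So, after conjugating $\chi'$ by an element of $G$, we have
$$0\ne\langle\operatorname{Res}\chi,\operatorname{Res}\chi'\rangle=\sum_{\lambda\in\operatorname{Irr}(\tilde G/G^\circ)}\langle\lambda\chi,\chi'\rangle .$$
Thus $\hat\rho$ is a positive multiple of the sum over one $A$-orbit.

Assume (3). For every Deligne–Lusztig character $R$ of $\tilde G$, Frobenius reciprocity gives
$$\langle\hat\rho,R\rangle_{\tilde G}=\langle\rho,\operatorname{Ind}_{G^\circ}^G\operatorname{Res}R\rangle_G ,$$
and likewise for $\rho'$. Hence $(\hat\rho)^\sharp=\gamma(\hat\rho')^\sharp$. By Lemma 2, $\hat\rho$ and $\hat\rho'$ have a common irreducible constituent $\chi$.

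Then $\operatorname{Res}\chi$ contains an irreducible constituent $\varphi$ of $\operatorname{Res}\rho$ and an irreducible constituent $\varphi'$ of $\operatorname{Res}\rho'$. By Clifford's theorem these are $\tilde G$-conjugate, so $\varphi'\in\{\varphi,\varphi^c\}$. Therefore, for $\rho_1=\rho$ or $\rho_1=\rho^c$,
$$0\neq\langle\operatorname{Res}\rho_1,\operatorname{Res}\rho'\rangle=\sum_{\lambda\in\operatorname{Irr}(G/G^\circ)}\langle\lambda\rho_1,\rho'\rangle .$$
So $\rho'$ is $\rho_1$ or $\rho_1\cdot\mathrm{sgn}$, which is (1). ∎

## 4. Supplement: unicity and ambiguity of Lusztig correspondences

Let $s\in G^*$ be semisimple, with rational Lusztig series $\mathcal E(G,s)$, and let $\mathbf H=C_{\mathbf G^*}(s)^\circ$. Let $C_s$ be the centralizer of $s$ in $G^*$, or in $I(U)$ when $\mathbf G=\mathrm O^\pm_{2n}$. A *Lusztig correspondence* is a bijection $\mathfrak L:\mathcal E(G,s)\to\operatorname{Uch}(C_s)$ such that
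$$\langle\rho,R^{\mathbf G}_{\mathbf T,s}\rangle=\varepsilon_{\mathbf G}\varepsilon_{\mathbf H}\,\langle\mathfrak L\rho,\operatorname{Ind}_H^{C_s}R^{\mathbf H}_{\mathbf T}(1)\rangle$$
for all $\rho$ and $\mathbf T$. Here $R^{\mathbf G}_{\mathbf T,s}$ is the Deligne–Lusztig character of $G$ attached to $(\mathbf T,s)$, and the signs are the usual ones given by the $\mathbb F_q$-ranks.

**Corollary 3.** *Let $\mathfrak L$ be a Lusztig correspondence. A bijection $\mathfrak L':\mathcal E(G,s)\to\operatorname{Uch}(C_s)$ is a Lusztig correspondence if and only if $\mathfrak L^{-1}\mathfrak L'\rho\in[\rho]$ for all $\rho$. In particular, the correspondence is unique for $\mathrm{SO}_{2n+1}$.*

*Proof.* The defining identity for $\mathfrak L'$ says precisely that $\rho$ and $\mathfrak L^{-1}\mathfrak L'\rho$ have the same uniform projection. Apply the Theorem. ∎

Now let $\mathbf G$ run through the tower $\mathrm{Sp}_{2n}$ or $\mathrm O^\pm_{2n}$. Write $\mathfrak L\rho=u_0\otimes u_+\otimes u_-$ according to the eigenvalues of $s$.

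A *predecessor* of a factor $u_i$ is a unipotent character $v$ such that $u_i$ occurs in the Harish-Chandra induction of $v\otimes 1$, where $1$ is the trivial character of a Levi factor $\mathrm{GL}_1(q^e)$. A predecessor of $\mathfrak L\rho$ is obtained by replacing one factor by a predecessor.

*Compatibility with parabolic induction* [P1, §6.2] means that the predecessors of $\mathfrak L\rho$ are exactly the $\mathfrak L\rho_1$ such that $\rho$ occurs in the Harish-Chandra induction of $\rho_1\otimes\psi$, for a cuspidal character $\psi$ of some $\mathrm{GL}_l(q)$.

Following Pan, call $\rho$ *basic* if each factor of $\mathfrak L\rho$ either has no predecessor or is a character of $\mathrm O_2^+(q)$.

We use the standard Harish-Chandra parametrization for even orthogonal groups [L1, AMR, W]. Their unipotent characters are labelled by triples $(\delta;\mu,\nu)$, with $\delta$ an even integer and $\mu,\nu$ partitions. The rank is $\delta^2/4+|\mu|+|\nu|$, and $\delta=0$ gives the principal series of the split groups. Twisting by $\mathrm{sgn}$ gives $(-\delta;\nu,\mu)$. Predecessors are obtained by removing one box from $\mu$ or $\nu$.

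**Corollary 4.** *Two systems $\mathfrak L,\mathfrak L'$ of Lusztig correspondences that are compatible with parabolic induction and agree on basic characters are equal.*

*Proof.* Suppose $u=\mathfrak L\rho$ differs from $u'=\mathfrak L'\rho$, with $n$ minimal. Then $u$ and $u'$ have the same predecessors.

Their restrictions to $H$ are multiples of $C_s$-orbit sums and have the same uniform projection. By Lemma 1 they share a constituent. So $u$ and $u'$ differ only by sign twists on even orthogonal factors. Choose $i$ with
$$u_i=(\delta;\mu,\nu)\ne u_i'=(-\delta;\nu,\mu).$$

No other factor has a predecessor, for otherwise the $i$-th factor of a common predecessor would equal both $u_i$ and $u'_i$. Since $\rho$ is not basic, $u_i$ has a predecessor. This is also a predecessor of $u_i'$, so $\delta=0$ and $\mu\ne\nu$. By symmetry, assume $|\mu|\ge|\nu|$.

If $\nu\neq\varnothing$, remove a box to get $\nu^-$. Then $(0;\mu,\nu^-)$ precedes $(0;\nu,\mu)$. This gives $\mu\subseteq\nu$ and hence $\mu=\nu$, which is false. So $\nu=\varnothing$. Removing a box from $\mu$ now gives a predecessor $(0;\mu^-,\varnothing)$ of $(0;\varnothing,\mu)$, which forces $|\mu|=1$. Thus $u_i$ is a character of $\mathrm O_2^+(q)$ and $\rho$ is basic, a contradiction. ∎

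This induction follows Pan's plan. He prescribes the values on basic characters using the theta correspondence, so Corollary 4 gives the uniqueness of each of his normalized correspondences. Their existence and the explicit formulas for the theta correspondence are separate from the Theorem, and are neither used nor reproved here.
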